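\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\SI}{\Sigma}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\leak}{leak}

\begin{document}

\title{Dimers on surface graphs and two-colorings of triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"undgen and Ramamurthi asked whether every graph embedded with large edge-width in a fixed surface can be colored with two colors
so that no face is monochromatic. We show that the answer is positive on all closed surfaces, orientable or not. Equivalently, the dual of a
triangulation of large edge-width has a dimer configuration whose complement is null-homologous. If the triangulation has a vertex of odd degree and
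no non-facial cycle of length at most three, then every homology class occurs. The proof consists in cutting the dimer model along one curve at a time,
with boundary conditions that keep the rest of the surface flexible.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A weak 2-coloring of a graph embedded in a surface is a coloring of its vertices with two colors in which no face is monochromatic.
If the graph is a triangulation $T$, then each face has exactly one monochromatic edge. These edges form a dimer configuration, or perfect matching,
on the dual cubic graph $\G$, while the other edges form a spanning bipartite quadrangulation of $T$.

On the sphere, every dimer configuration arises in this way, so weak 2-colorings exist by Petersen's theorem. On another surface $\SI$, there is an
obstruction. The complement of a dimer configuration $D$ is a union of cycles of $\G$, and $D$ comes from a coloring exactly when the class
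$\alpha(D)\in H_1(\SI;\Z_2)$ of this union vanishes. For the triangulation of the torus by $K_7$, it never does.

K\"undgen and Ramamurthi \cite{KR} asked whether a weak 2-coloring exists as soon as the {\em edge-width\/}, that is, the length of a shortest
non-contractible cycle, is large in terms of $\SI$. Three colors suffice by Thomassen's five color theorem \cite{Th}. Two would follow from a proper
4-coloring, but large edge-width does not guarantee one \cite{Fisk}. It does for Eulerian triangulations of orientable surfaces \cite{HRS}, and the
Eulerian case was studied further in \cite{KT,NNO}. Noguchi \cite{No} answered the question for the projective plane. To our knowledge, it has
remained open for all other surfaces, including the torus. Our result is the following.

\begin{mainthm}
For every closed connected surface $\SI$, there is a constant $w$ such that the following holds for all loopless triangulations $T$ of $\SI$ of
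edge-width at least $w$.
\begin{enumerate}
\item[(i)] $T$ has a weak 2-coloring.
\item[(ii)] If every cycle of length at most $3$ bounds a face and some vertex has odd degree, then every class in $H_1(\SI;\Z_2)$ is equal to
$\alpha(D)$ for some dimer configuration $D$.
\end{enumerate}
\end{mainthm}

Part (i) extends at once to embedded graphs with arbitrary faces (Corollary \ref{cor:graphs}). The constant $w$ given by the proof is very large,
and we do not estimate it.

The starting point is the cutting and gluing of dimer models, as developed by Cimasoni and Reshetikhin \cite[Section 3]{CR}. They write the partition
function of a homology class as a sum, over the boundary conditions along a curve, of partition functions on the cut surface. We need one non-zero term
in such a sum. The difficulty is that a boundary condition can freeze the cut surface, leaving no choice along the next curve. We prevent this with
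height functions (see \cite{Thu} and \cite[Section 5]{CR}), which are available away from the vertices of odd degree. The Pfaffians of \cite{CR} will not be
needed: their role is played by Tutte's theorem \cite{Tu} and by Lov\'asz's description of the matching lattice \cite{Lo}.

Where the vertices of odd degree are dense, we use the fact that a linear isoperimetric inequality forces exponential growth. This argument is modelled on
the work of Postle and Thomas \cite{PT}. A similar division between flat and non-flat regions appears in the work of Dvo\v r\'ak, Kr\'al' and Thomas on
triangle-free graphs \cite{DKT}.

\medskip

Section \ref{sec:dimers} contains preliminary reductions and the construction of flat dimer configurations. In Section \ref{sec:cut}, we describe the
obstructions to extending a boundary condition, and show that the homology class can be changed when these obstructions are small.
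In Section \ref{sec:walls}, we construct boundary conditions for which they are small. The theorem is proved in Section \ref{sec:proof}.

Throughout, homology is taken with $\Z_2$-coefficients, $b$ is the dimension of $H_1(\SI)$, and we assume $b\ge1$. The edge-width is always assumed
to be large compared to the constants under discussion. In the end, these depend only on $b$.

\section{The dimer model on the dual of a triangulation}
\label{sec:dimers}

\subsection{Dimers and colorings}

We identify the edges of $T$ with those of $\G$, and denote this set by $E$. The word {\em vertex\/} refers to $T$, and the vertices of $\G$ are called
{\em triangles\/}. A vertex is {\em even\/} or {\em odd\/} according to its degree. Distances are measured in $T$. For a set $Y$ of vertices, $N_r(Y)$ is the
set of vertices at distance at most $r$ from $Y$, and $T[Y]$ is the subcomplex spanned by $Y$.

Given a set $U$ of triangles, let $\delta U$ be the set of edges of $\G$ leaving $U$. The sets $\delta U$ are exactly the null-homologous 1-cycles of $T$,
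and $|\delta U|\equiv|U|\pmod 2$. We write $x(E')=\sum_{e\in E'}x(e)$, and identify a dimer configuration with its indicator function.
By Edmonds' theorem \cite{Ed}, a function $x\colon E\to\R_{\ge0}$ is a convex combination of dimer configurations if and only if $x(\delta t)=1$ for all
triangles $t$ and $x(\delta U)\ge1$ whenever $|U|$ is odd. As $T$ has no loops, the constant function $1/3$ is such a combination.

For a 1-cycle $\gamma$ of $T$, we have $\alpha(D)\cdot\gamma=|\gamma\setminus D|\bmod 2$. Hence $\alpha(D)=0$ if and only if $D$ is the set of
monochromatic edges of a 2-coloring, which is then a weak 2-coloring.

\begin{lemma}\label{lem:even}
If all vertices are even, then there is a class $\tau\in H_1(\SI)$ such that $\alpha(D)\cdot\tau=0$ for all $D$, and such that the length of any closed walk
in $\G$ is congruent modulo $2$ to its intersection number with $\tau$.
\end{lemma}
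\begin{proof}
The set $E$ is a 1-cycle of $T$, and $|E\setminus D|=2|D|$. Take $\tau=[E]$.
\end{proof}

In particular, the odd vertex cannot be omitted from part (ii) of the theorem.

\subsection{Reduced triangulations}

Consider the following two conditions, where $f$ is a universal function to be defined in a moment.
\begin{enumerate}
\item[(R1)] Every cycle of length at most $3$ bounds a face.
\item[(R2)] A disc bounded by a cycle of length $p$ has at most $f(p)$ vertices.
\end{enumerate}

\begin{prop}
It is enough to prove the theorem for triangulations satisfying {\rm(R1)} and {\rm(R2)}.
\end{prop}
\begin{proof}
Suppose that a cycle of length $2$ or $3$ bounds a disc which is not a face. Replace this disc by an edge or by a face; this does not decrease the
edge-width. The disc closes up to a loopless triangulation of the sphere, where any given edge belongs to some dimer configuration and is avoided by
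another. So any weak 2-coloring of the smaller triangulation extends over the disc. Thus we may assume (R1) in part (i), and it is assumed in part (ii).

For (R2), we use the standard replacement of a subgraph by a smallest equivalent one (compare \cite{meta}). The {\em type\/} of a triangulated disc with
labelled boundary consists of:
\begin{itemize}
\item the traces on the boundary of the edge sets containing exactly one side of each triangle;
\item the distances in the disc between boundary vertices, and the pairs of boundary vertices with a common interior neighbor;
\item the parities of the degrees of the boundary vertices, and whether some interior vertex is odd.
\end{itemize}
There are finitely many types with boundary length $p$. In each, choose a smallest disc satisfying (R1), if there is one, and let $f(p)$ bound the sizes of
the chosen discs.

Replace a disc of $T$ by the chosen disc of the same type. The first item shows that the set of classes $\alpha(D)$ is unchanged. The second one shows that
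the edge-width does not decrease and that (R1) is preserved. By the third one, the existence of an odd vertex is preserved.
Repeating this as long as the number of vertices decreases, we obtain (R2).
\end{proof}

From now on, $T$ satisfies (R1) and (R2).

Call a set $Y$ of vertices {\em trivial\/} if all cycles in $T[Y]$ are contractible. Its {\em filling\/} $\widehat Y$ is obtained by adding the vertices
of the discs bounded by these cycles. Each component of $T[\widehat Y]$ is simply connected. So the triangles meeting it form an open disc, bounded by a
closed walk that we call its {\em rim\/}. The vertices of the rim lie outside $\widehat Y$, at distance $1$ from $Y$.

Let $X$ be a connected subgraph containing a non-contractible cycle. We {\em push $X$ off $Y$\/} by deleting its vertices in $\widehat Y$ and adding the rims
of the components that it meets. The result is connected, and carries all the homology classes carried by $X$.

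A ball of bounded radius $d$ is trivial, as its cycles are generated by cycles of length at most $2d+1$. Adding the discs bounded by these short cycles
already makes it simply connected. By (R2), a set of bounded diameter therefore has a filling of bounded diameter.

\subsection{Height functions and flat configurations}

A set $Y$ is {\em Eulerian\/} if it is trivial and $\widehat Y$ contains no odd vertex. Subsets of Eulerian sets are Eulerian. A triangulated disc whose
interior vertices are even is properly 3-colorable, so the same is true of $T[Y]$.

A {\em flat set\/} is a set $F$ of vertices such that $N_4(F)$ is Eulerian, together with a proper coloring of $N_4(F)$ by $-1,0,1$. Orient each edge
between colored vertices so that the color increases by $1$ modulo $3$. Define the {\em height function\/} $h$ to be the color on $F$, and $0$ elsewhere.
For an edge oriented from $u$ to $v$, set
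\[
x_F(uv)=\tfrac13\big(1+h(u)-h(v)\big),
\]
and set $x_F=1/3$ on all other edges. Thus $x_F=1/3$ on the edges with no end in $F$. On an edge of $T[F]$, $x_F$ is equal to $0$ if one end has color $0$, and to
$1$ otherwise. A dimer configuration is {\em flat on $F$\/} if it agrees with $x_F$ on the edges of $T[F]$.

\begin{lemma}\label{lem:flat}
A closed walk of $T$ of $x_F$-weight less than $1$ is contractible and has even length. Furthermore, there exists a dimer configuration that is flat on $F$.
\end{lemma}
\begin{proof}
We may assume that the walk has length at least $3$. At most two of its steps have no end in $F$, so it lies in $N_2(F)$ and is contractible. Suppose that it
has $k_+$ forward and $k_-$ backward steps. Then $k_+-k_-$ is a multiple of $3$. It is also the signed sum of $3x_F$ along the walk, which is less than $3$ in absolute value.
Hence $k_+=k_-$.

Clearly $x_F\ge0$. Colored triangles are cyclically oriented, so $x_F(\delta t)=1$ for all $t$. If $|U|$ is odd, then $\delta U$ contains an odd cycle of $T$,
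so $x_F(\delta U)\ge1$. Therefore $x_F$ is a convex combination of dimer configurations, and all of them are flat on $F$.
\end{proof}

\section{Cutting and gluing}
\label{sec:cut}

\subsection{Boundary conditions and barriers}

Fix a subgraph $K$ of $T$ containing no cycle of length $3$, a flat set $F$, and a dimer configuration $D$ that is flat on $F$. The edges of $K$ and of $T[F]$ are called
{\em fixed\/}, and form a set $E_0$. Let $\D=\D(K,F;D)$ be the set of dimer configurations that agree with $D$ on $E_0$. In the language of \cite{CR}, these are the
configurations on $\G$ cut along $E_0$, with the boundary condition given by $D$.

A {\em barrier\/} $y$ is a partition of the triangles into a set $B$ and connected subsets of $\G$ called {\em blocks\/}, with two properties: both triangles of each
edge of $D\cap E_0$ lie in $B$, and each non-fixed edge leaving a block leads to $B$. Let $[O]\in\{0,1\}$ be the parity of a block $O$. The {\em surplus\/} of $y$ is
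\[
\sigma(y)=|B|-\sum_O[O]-2|D\cap E_0|.
\]
It is even, since the number of triangles is.

Let $E(B)$ be the set of edges with both triangles in $B$. For an edge $e$, let $c_e\in\{0,\pm2\}$ be the number of its triangles in $B$ minus the number of blocks that
it leaves. A non-fixed edge has $c_e=2$ if it belongs to $E(B)$, and $c_e=0$ otherwise. For any $x\colon E\to\R$, we have
$\sum_{t\in B}x(\delta t)=\sum_ec_ex(e)+\sum_Ox(\delta O)$, and therefore
\begin{equation}\label{equ:surplus}
\begin{split}
\sigma(y)={}&2x(E(B)\setminus E_0)+\sum_O\big(x(\delta O)-[O]\big)\\
&+\sum_{t\in B}\big(1-x(\delta t)\big)+\sum_{e\in E_0}c_e\big(x(e)-D(e)\big).
\end{split}
\end{equation}
Taking $x=D$ shows that $\sigma(y)\ge0$ for every barrier.

A barrier is {\em critical\/} if $\sigma(y)\le2$ and no triangle of $B$ has its three neighbors in the same block.

\begin{lemma}\label{lem:Tutte}
Let $J$ be a matching of $\G$ with at most two edges, sharing no triangle with a fixed edge. If no element of $\D$ contains $J$, then there is a critical barrier
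with $J\subset E(B)$ and $\sigma(y)<2|J|$.
\end{lemma}
\begin{proof}
Delete from $\G$ the fixed edges and the triangles covered by $(D\cap E_0)\cup J$. The remaining graph has no perfect matching. By Tutte's theorem \cite{Tu}, the removal of
some set $B_0$ leaves more than $|B_0|$ odd components. Take all the components as blocks. This gives a barrier with $J\subset E(B)$ and $\sigma(y)\le2|J|-2$.
If a triangle of $B$ has its three neighbors in one block, move it to this block. This changes neither $E(B)$ nor the barrier property, and does not increase the surplus.
\end{proof}

A block is {\em large\/} if it has more than one triangle. An edge is {\em regular\/} if it joins $B$ to a block that is not large. It is a {\em defect\/} if it is neither
regular nor internal to a block.

A vertex is {\em regular\/} if all its edges are regular, and {\em inert\/} if all its triangles lie in one block. A vertex that is not inert is {\em live\/}, and an edge is
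{\em live\/} if it has a live end. We shall use the following facts repeatedly.
\begin{itemize}
\item A vertex incident to no defect is either regular or inert.
\item Regular vertices are even, and their neighbors are live.
\item Consequently, a connected set of vertices incident to no defect is entirely regular or entirely inert.
\end{itemize}

\subsection{Gluing fractional configurations}

A {\em wall\/} is a set $S$ of vertices, possibly empty, at distance more than $10$ from $K$ and $F$, such that $N_5(S)$ is a flat set on which $D$ is flat. An edge is
{\em open\/} if it is live and has no end in $S$. It is {\em plain\/} if it has no end in $N_3(F)$.

Let $A$ be a set of triangles. We denote by $\df(A)$ the number of plain defects that are sides of triangles of $A$. A {\em leak\/} of $A$ is an open edge of $\delta A$, or an edge of
$K$ that is a side of a triangle of $A$. We denote their number by $\leak(A)$.

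\begin{prop}\label{prop:glue}
For any critical barrier, any wall and any set $A$ of triangles,
\[
\df(A)\le24+72\leak(A).
\]
\end{prop}
\begin{proof}
Around a vertex of $N_4(S)$ of color $\pm1$, the edges are alternately in and out of $D$. Let $D^\pm$ be obtained by exchanging them around all the vertices of $N_4(S)$ of color
$\pm1$. Then $x'=(D+D^++D^-)/3$ agrees with $D$ on $E_0$, and $x'=x_F=1/3$ on the edges of $T[N_4(S)]$.

Let $x$ be equal to $x_F$ on the sides of the triangles of $A$, and to $x'$ elsewhere. We evaluate (\ref{equ:surplus}). The last sum is at least $-2\leak(A)$.
If a triangle $t$ is not in a large block, then its sides are live. Hence $x(\delta t)=1$, unless $t\notin A$ and some side of $t$ is a leak. The triangles of $B$ and the blocks
that are not large thus contribute at least $-\leak(A)$.

Let $O$ be a large block, and let $d_O$ be the number of edges of $\delta O$ counted by $\df(A)$. Then $x(\delta O)-[O]\ge d_O/3-1$. At most $2\leak(A)$ blocks contain a triangle
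of a leak. For the other large blocks, we claim that
\begin{equation}\label{equ:block}
x(\delta O)-[O]\ge d_O/12.
\end{equation}
If $x(\delta O)\ge4/3$, the left-hand side is at least $x(\delta O)/4$, and we are done. So assume $x(\delta O)<4/3$.

The set $\delta O$ decomposes into the boundary walks of $O$, which are closed walks in $T$ without repeated edges. Such a walk has length at least $4$ if it contains a plain edge or
meets $N_1(S)$. Indeed, by (R1), it would otherwise bound a triangle with its three neighbors in $O$. This triangle is not in $B$, so its three sides are fixed. They are not
in $T[F]$, so they are in $K$, which is excluded.

Consecutive edges of a boundary walk are separated by a fan of triangles of $O$, whose edges are live. A live edge of $\delta A$ incident to $O$ is not a leak, so it has an end
in $S$. But no boundary walk meets $N_1(S)$, as it would have four edges of weight $1/3$. Hence, for each walk, the triangles of its fans and those across its edges are either
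all in $A$ or all outside $A$.

On a walk of the first kind, $x=x_F$. It contains no plain edge, as it would again have four edges of weight $1/3$. So $d_O=0$. Finally, suppose that $|O|$ is odd and
$x(\delta O)<1$. By Lemma \ref{lem:flat}, the walks of the first kind are even and contractible. The other walks then form a set $\delta U$ with $|U|$ odd, on which $x=x'$.
This contradicts $x'(\delta U)\ge1$, and proves (\ref{equ:block}).

A defect counted by $\df(A)$ is a leak, or lies in $E(B)\setminus E_0$, or leaves a large block. Adding up, we get $2\ge\sigma(y)\ge\df(A)/12-6\leak(A)$.
\end{proof}

\subsection{Changing the homology class}

Let $G$ be a connected graph in which every edge belongs to a perfect matching. A cut of $G$ is {\em tight\/} if every perfect matching has exactly one edge in it, and {\em trivial\/} if
one of its sides is a single node. Contracting either side of a non-trivial tight cut gives two smaller graphs, whose tight cuts are tight cuts of $G$. Repeating this
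as long as possible produces the {\em pieces\/} of $G$. We need the following part of Lov\'asz's description of the matching lattice.

\begin{thm}[\cite{Lo}]\label{thm:Lovasz}
Let $z$ be an integer function on the edges of $G$ with sum zero on every tight cut. Assume that $z$ vanishes on each piece whose underlying simple graph is the Petersen graph.
Then $z$ is an integer combination of perfect matchings of $G$.
\end{thm}

A closed walk of $\G$ is {\em along\/} a subgraph $X$ of $T$ if each of its edges has an end in $X$. Any closed walk in $X$ is homotopic to one along $X$.

\begin{prop}\label{prop:parity}
For every $C$, there is a constant $s=s(C)\ge1$ with the following property. Let $\gamma$ be a 1-cycle of $T$, and let $X$ be a connected subgraph carrying a class of odd
intersection with $\gamma$. Assume that no fixed edge meets $N_s(X)$, and that each critical barrier has at most $C$ defects meeting $N_s(X)$. Then one of the following holds:
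\begin{enumerate}
\item[(a)] $\alpha(D')\cdot\gamma$ takes both values as $D'$ runs over $\D$;
\item[(b)] the length of each closed walk along $X$ is congruent modulo $2$ to its intersection number with $\gamma$. In particular, $X$ has no odd vertex.
\end{enumerate}
\end{prop}
\begin{proof}
Set $U=N_{s/2}(X)$. Given a critical barrier, consider the subgraph spanned by the ends of its defects, and keep the components that meet $U$. For $s$ large, they have at most
$2C$ vertices in total. Call {\em holes\/} the components of the filling of their union. There are at most $2C$ holes, of diameter at most some $r=r(C)$, and we take $s$ much larger than
$Cr$. Pushing $T[U]$ off the holes gives a connected set of vertices incident to no defect, which contains all the rims. We call the barrier {\em regular\/} or {\em inert\/}
according to the nature of this set.

Suppose that (b) fails. We choose a subgraph $X'$, and a closed walk $Z$ along $X'$ of even length and odd intersection with $\gamma$.

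If all critical barriers are inert, set $X'=X$. Closed walks along $X$ can be concatenated, so the pairs (length, intersection number) form a subgroup of $\Z_2^2$.
It contains $(0,1)$ or $(1,1)$ by hypothesis, and $(0,1)$ or $(1,0)$ since (b) fails. So it contains $(0,1)$.

If some critical barrier is regular, obtain $X'$ by pushing $X$ off the $(r+10)$-neighborhood of its holes. All vertices of $N_{r+10}(X')\subset U$ are regular for this
barrier. Hence they are even, and all closed walks along $X'$ have even length. Again $Z$ exists.

\smallskip
{\em Claim.\/} Let $J$ be a set of at most two edges meeting $N_4(X')$, contained in a dimer configuration $M$ of $\G$. Then $J$ is contained in an element of $\D$.
\smallskip

If not, let $y$ be given by Lemma \ref{lem:Tutte}. The edges of $J$ are defects, so they lie in holes of $y$. We modify $y$ in the disc formed by the triangles meeting such a hole.
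If $y$ is inert, we add these triangles to the block surrounding the rim. If $y$ is regular, then the hole contains no odd vertex by the choice of $X'$. The triangles of the
disc can then be properly 2-colored, and we use this to extend the alternation of $B$ and one-triangle blocks from the rim to the whole disc.

In both cases we get a barrier $y'$. Compare the formulas (\ref{equ:surplus}) for $y$ and $y'$, with $x=M$. The last two sums do not change, since the disc has no fixed edge. The blocks inside
the disc contribute non-negative terms for $y$, and zero for $y'$. The term of the surrounding block, if there is one, increases by at most $1$. So if the hole contains $k$ edges of $J$,
then $\sigma(y)-\sigma(y')\ge2k-1$, and this difference is even. Treating each such hole in turn gives a barrier of negative surplus, which is impossible. The claim is proved.

\smallskip
Let $G$ be the component containing $Z$ of the union of all the elements of $\D$. By the claim, it contains all the edges meeting $N_4(X')$. It contains no fixed edge, so its
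perfect matchings are exactly the restrictions of the elements of $\D$.

Suppose that a tight cut of $G$, with side $U'$, contains an edge $e$ of $Z$. Then $e$ lies on a cycle of $T$ contained in $\delta U'$. If this cycle has length at least $4$, take four
consecutive edges of it including $e$. Since $1/3$ is a convex combination of dimer configurations, one of these configurations contains two of the four edges. By the claim, the cut is not tight.
So the cycle is $\delta t$ for a triangle $t$. Every perfect matching uses an edge of $\delta t$, so the cut has no other edge, and is trivial.

Therefore $Z$ meets no non-trivial tight cut. It survives in one piece of $G$, and is contracted in all the others. Being non-contractible, it visits more than ten triangles, so this piece is not
the Petersen graph. Let $z$ be the alternating sum of the edges of $Z$. By Theorem \ref{thm:Lovasz}, $z=\sum a_iM_i$ with integers $a_i$ and perfect matchings $M_i$ of $G$. Summing around a
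triangle gives $\sum a_i=0$. Since $z(\gamma)$ is odd, the numbers $M_i(\gamma)$ do not all have the same parity. This is (a).
\end{proof}

\section{Walls around a cut graph}
\label{sec:walls}

Taking for $A$ the set of all triangles in Proposition \ref{prop:glue} bounds the number of defects in terms of the length of $K$. This length need not be bounded in terms of the edge-width.
The aim of this section is to remove the dependence on it by a suitable choice of wall.

We say that $K$ has {\em growth $a$\/} if, for all $\rho\ge0$, each ball of radius $\rho$ in $T$ meets at most $a(\rho+1)$ edges of $K$.

\begin{prop}\label{prop:wall}
Given $a$ and a multiple $m\ge100$ of $20$, there are constants $n$ and $C$, depending only on $a$, $b$ and $m$, with the following property. Let $K$ be a connected subgraph of growth $a$,
with a non-contractible cycle and no cycle of length $3$. Then there is a set $S$ of vertices such that:
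\begin{enumerate}
\item[(i)] $N_{m/5}(S)$ is Eulerian and contained in $N_{n+m}(K)\setminus N_{m/4}(K)$.
\item[(ii)] Let $F$ be a flat set with $N_4(F)$ disjoint from $N_{n+m}(K)$, and let $D$ be flat on $F$ and on $N_5(S)$. Let $\Omega$ be a component of $T-N_{n+m}(K)$ containing a non-contractible cycle.
Then each critical barrier for $(K,F;D)$ has at most $C$ plain defects meeting $\Omega$.
\end{enumerate}
\end{prop}

The integer $n$ will be chosen at the end of the proof. We shall use the following consequence of the additivity of the Euler genus: for a connected graph in $\SI$, the faces that are not discs
have at most $b$ boundary components altogether.

\subsection{Construction of the wall}

Let $\Lambda$ be a connected subgraph of $T$. A {\em wire\/} is a walk $v_0\dots v_k$ with $1\le k\le2m$, whose edges are distinct and not in $\Lambda$, such that $v_0\in\Lambda$ and
$v_1,\dots,v_{k-1}$ are distinct vertices outside $\Lambda$. It is {\em closed\/} if $v_k$ lies in $\Lambda$ or is one of the earlier vertices. Its vertices outside $\Lambda$ are
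called {\em private\/}. An {\em Eulerian disc\/} is an open disc containing no odd vertex. A wire is {\em useful\/} in each of the following cases:
\begin{itemize}
\item it has an odd private vertex;
\item it is closed, and does not divide its face of $\Lambda$ into two parts one of which is an Eulerian disc.
\end{itemize}

Start with $\Lambda=K$, and add useful wires contained in $N_n(K)$, one at a time, as long as possible. From now on, $\Lambda$ denotes the result. Each of its vertices is in $K$ or is a private
vertex of exactly one added wire. Every wire that is still useful has a vertex outside $N_n(K)$.

Fix a forest of shortest paths from the vertices of $T$ to $\Lambda$. The end of the path of $v$ is the {\em root\/} of $v$.

Let $P$ be a face of $\Lambda$ that is not an Eulerian disc, regarded as a surface with boundary. Consider a graph inside $P$ whose vertices are at distance less than $m$ from $\Lambda$. Each of its
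vertices determines a wire, namely its path. Each of its edges outside the forest determines a closed wire, made of this edge and the paths of its ends.
Assume that none of these wires is useful, and slit $P$ along the paths. This does not change its topological type, and the remaining edges become disjoint chords, each cutting off an Eulerian
disc. Two of these discs are nested or disjoint, for otherwise $P$ would be an Eulerian disc. So the union of $\partial P$, the paths and the discs has a regular neighborhood which is a
collar of $\partial P$. This collar contains the given graph, and no odd vertex of the interior of $P$.

Suppose that no useful wire starts from some component $\partial$ of $\partial P$. Apply the above to the graph spanned by all vertices of $P$ at distance less than $m$ from $\Lambda$ whose
path ends on $\partial$. Choose a vertex where the union of $\partial$, the paths and the discs touches the rest of $P$, and call its path (possibly of length zero) the {\em gate\/} of $\partial$.
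A cycle of this graph avoiding the gate cannot go around the collar, so it bounds an Eulerian disc.

Call {\em spokes\/} the gates and the wires that are still useful, and define
\[
S=\{v\;:\;\dist(v,\Lambda)=m/2,\text{ and $v$ is at distance more than $m/4$ from all spokes}\}.
\]

\begin{proof}[Proof of Proposition \ref{prop:wall} (i)]
The vertices of $N_{m/5}(S)$ are at distance between $3m/10$ and $7m/10$ from $\Lambda$, which gives the inclusion. They lie on no spoke. In particular they are even, and the wires determined by a cycle
$\gamma$ of $T[N_{m/5}(S)]$ are not useful. We must show that $\gamma$ bounds an Eulerian disc. This is clear if its face is one. Otherwise $\gamma$ lies in a collar, without odd vertices,
of the boundary component $\partial$ on which its paths end. If $\partial$ has a gate, we are done. If not, a useful wire starts from $\partial$, and it is disjoint from $\gamma$. If $\gamma$ went around the
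collar, this wire would lie in the annulus between $\partial$ and $\gamma$. It would then have no odd private vertex and, if closed, would cut off an Eulerian disc. So $\gamma$ bounds a disc in the collar.
\end{proof}

\subsection{Counting leaks}

Fix $F$, $D$, $\Omega$ and a critical barrier as in (ii). Then $S$ is a wall. In the rest of this section, $c$ denotes positive constants depending only on $a$, $b$ and $m$.

A vertex is {\em inner\/} if its distance to $\Lambda$ is less than $m/2$. The {\em cell\/} of a vertex of $\Lambda$ is the tree of inner vertices having it as root.
A root is {\em active\/} if its cell contains a live vertex. Let $Q$ consist of the active roots outside $N_{n-3m}(K)$, together with the roots of the gates of the faces that are not discs.
There are at most $b$ of the latter. Let $\nu(\rho)$ be the number of active roots in $N_\rho(Q)$, and let $k(\rho)$ be the number of edges of $K$ meeting $N_\rho(Q)$.

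Set $\Delta=40m$, and let $\rho\ge\Delta$. A {\em source\/} is a triangle having an inner vertex with root in $N_\rho(Q)$. A {\em sink\/} is a triangle having a side in $K$ that does not meet
$N_{\rho+\Delta}(Q)$. In the subgraph of $\G$ formed by the open edges, delete a smallest set of edges separating the sources from the sinks. Let $A_\rho$ be the set of triangles which are then not
connected to a sink. It contains every triangle from which all open paths to the sinks pass through a source.

\begin{lemma}\label{lem:leak}
The set $A_\rho$ contains all triangles meeting $\Omega$, and
\[
\leak(A_\rho)\le c\,\big(\nu(\rho+\Delta)-\nu(\rho)+k(\rho+\Delta)+1\big).
\]
\end{lemma}
\begin{proof}
Given an open path in $\G$, choose a live end $v_i$ of each of its edges. Consecutive vertices $v_i$ are equal or adjacent, and none is in $S$. A run of non-inner vertices $v_i$ stays in one face $P$ of
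$\Lambda$. At a passage between this run and the inner vertices, it is at distance $m/2$ from $\Lambda$, hence within $m/4$ of a spoke of $P$.

Suppose that $P$ is not a disc, or contains a useful wire. Then this spoke is a useful wire or a gate with root in $Q$. So the first inner vertex after the run has its root in $N_{2m}(Q)$, and the path
passes through a source. As $\Omega$ lies in a face that is not a disc, this proves the first assertion. In the remaining case, $P$ has only one spoke, and the roots of the inner vertices just before and just
after the run are within $3m$ of each other.

By Menger's theorem, the number $N$ of deleted edges is the size of a family of edge-disjoint open paths from the sources to the sinks. We take these paths to have no source or sink in their interiors.
Since $\G$ is cubic, their interiors are disjoint. Along such a path, no inner $v_i$ has its root in $N_\rho(Q)$. Start the sequence with an inner vertex of the source whose root is in $N_\rho(Q)$.
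By the above, successive roots are within $3m$ of each other, and the last one is outside $N_{\rho+\Delta-2}(Q)$. So each path is associated with at least $12$ of the
$\mu=\nu(\rho+\Delta)-\nu(\rho)$ active roots in $N_{\rho+\Delta}(Q)\setminus N_\rho(Q)$.

We conclude with the sampling argument of \cite{CS}. Join each path to each of its associated roots by a curve, running from the root along the forest to $v_i$, and then along half of the corresponding edge. This curve crosses at
most $m/2$ other paths. Keep each path independently with probability $1/m$. Keep a curve if its path is kept and the other paths crossing it are not, and stop it when it first meets its path. This happens with probability
at least $1/(2m)$. Curves from distinct roots lie in distinct cells, apart from their last half-edges. After contractions, we get a simple bipartite graph in $\SI$ on the $\mu$ roots and the kept paths, with one edge for each
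kept curve. Such a graph with $V$ nodes has at most $2(V+b)$ edges. Taking expectations,
\[
12N/(2m)\le2(N/m+\mu+b),
\]
so $N\le m(\mu+b)/2$. Finally, a leak of $A_\rho$ is a deleted edge or an edge of $K$ meeting $N_{\rho+\Delta}(Q)$.
\end{proof}

\subsection{Counting defects}

\begin{lemma}\label{lem:defects}
We have $\nu(\rho-2m)\le c\,\big(\df(A_\rho)+\nu(\rho)-\nu(\rho-2m)+k(\rho)+1\big)$.
\end{lemma}
\begin{proof}
Write $d=\df(A_\rho)$. Consider the added wires having an active private vertex in $N_{\rho-2m}(Q)$. They lie in $N_\rho(Q)$. It is enough to bound their number, since each has at most $2m$ private vertices and
$K$ has at most $2k(\rho)$ vertices in $N_\rho(Q)$.

Call such a wire {\em clean\/} if no defect meets the cells of its private vertices. A defect meeting one of these cells is plain, and is a side of a source. So at most $2d$ of our wires are not clean.

The cells of a clean wire form a connected set containing a live vertex, so all their vertices are regular. Hence the private vertices are even, the wire is closed, and its points of attachment are live.
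Let $\Lambda'$ be the union of the clean wires, and let $p$ be their number. Let $p'$ be the number of vertices of $\Lambda'$ that are not private vertices of clean wires. These are active roots, so
\[
p'\le2k(\rho)+4md+\nu(\rho)-\nu(\rho-2m).
\]
A closed wire has one more edge than private vertices. By Euler's formula, $\Lambda'$ has at least $p-p'+2-b$ faces if $p>0$. We may assume that it has more than one.

Deleting from $K$ the edges that meet $N_\rho(Q)$ leaves at most $k(\rho)+1$ components. So at most $k(\rho)+1$ faces of $\Lambda'$ contain a sink. Let $P'$ be another face. Its triangles belong to $A_\rho$, because
the triangles along $\Lambda'$ are sources.

Among the edges of $\Lambda'$ having $P'$ on exactly one side, choose one, say $e$, whose wire was added last. Just after this wire was added, the face $P''$ of the current graph on that side of $e$ consisted of
triangles of $P'$, and was different from the face on the other side. Since the wire was useful, $P''$ is not an Eulerian disc.

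The regions $P''$ are disjoint. They are faces of the connected graph obtained from $\Lambda$ by deleting everything inside them. So all but at most $b$ of them are discs, and each of these discs contains an odd vertex $u$.
Draw a curve in $P''$ from the triangle next to $e$ to the vicinity of $u$, and then once around $u$. The components of the filling of $N_4(F)$ are contractible. They do not contain $u$, and they miss $\Lambda$, which is connected,
non-contractible and disjoint from $N_4(F)$. So the curve can avoid them, and then it crosses only plain edges. It starts in a triangle with a regular vertex, and $u$ is not regular. The first non-regular edge that it
crosses is therefore a plain defect inside $P''$.

This shows that $d\ge p-p'-2b-k(\rho)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wall} (ii)]
By Lemma \ref{lem:leak}, it is enough to bound $\df(A_\rho)$ for one value of $\rho$. If $\leak(A_\rho)\le\df(A_\rho)/144$ for some $\rho\ge\Delta$, then $\df(A_\rho)\le48$ by Proposition \ref{prop:glue}.

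Otherwise, set $\nu_i=\nu(2i\Delta)$ and $k_i=k(2i\Delta)$. Lemmas \ref{lem:leak} and \ref{lem:defects} with $\rho=(2i+1)\Delta$ give $\nu_i\le c(\nu_{i+1}-\nu_i+k_{i+1}+1)$. In other words,
\[
\nu_{i+1}\ge\theta\nu_i-k_{i+1}-1
\]
for some $\theta>1$ depending only on $a$, $b$ and $m$. The sequence $(\nu_i)$ is bounded, as $T$ is finite. Hence
\[
\nu_1\le\sum_{i\ge2}\theta^{1-i}(k_i+1).
\]
The set $Q$ consists of at most $\nu_1$ points outside $N_{n-3m}(K)$, and of at most $b$ other points. Since $K$ has growth $a$, we have $k_i\le ci$ if $2i\Delta\le n-3m$, and $k_i\le ci(1+\nu_1)$ for all $i\ge1$.
If $n$ is large enough in terms of $a$, $b$ and $m$, this yields $\nu_1\le c+\nu_1/2$. So $\nu_1$ is bounded. By Lemma \ref{lem:leak}, so is $\leak(A_\Delta)$, and Proposition \ref{prop:glue} bounds $\df(A_\Delta)$.
\end{proof}

\section{Dimer configurations in a given homology class}
\label{sec:proof}

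\subsection{Shortest cut graphs}

Let $K$ be a connected subgraph of $T$ with the least number of edges such that $H_1(K)\to H_1(\SI)$ is onto (compare \cite{EH}). By minimality, this map is an isomorphism and $K$ has no leaf. So $K$ is a subdivision of a
graph with at most $3b$ edges; we call the corresponding paths {\em branches\/}. All faces of $K$ are discs, since any other face would contain a non-zero class disjoint from $K$. Set $q=3b+2$.

\begin{lemma}\label{lem:quasi}
Distances in $K$ are at most $q$ times the distances in $T$. In particular, $K$ has growth $a$ for some $a$ depending only on $b$.
\end{lemma}
\begin{proof}
It is enough to consider a path $\pi$ meeting $K$ only at its ends. There is a chain $\pi'$ in $K$ such that $\pi+\pi'$ is a null-homologous cycle. The ends of $\pi$ divide the branches into at most $q$ segments, and $\pi'$ is a
union of segments. If one of these were longer than $\pi$, exchanging it for $\pi$ would contradict the minimality of $K$. So $\pi'$, which joins the ends of $\pi$, has length at most $q|\pi|$.
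The trace on $K$ of a ball of radius $\rho$ thus lies in a ball of $K$ of radius $2q\rho$, which gives the second assertion.
\end{proof}

For each vertex $v$, fix a shortest path from $v$ to $K$, with end $\kappa(v)$. If $T$ has odd vertices, fix one of them, $v_*$.

Every cycle of $K$ has length at least $w$, so the branches shorter than $w/3b$ form a forest. Extend it to a spanning tree. The $b$ remaining branches are long. Their fundamental cycles $\gamma_1,\dots,\gamma_b$ form a basis of
$H_1(\SI)$. Let $\ell$ be a constant, to be fixed below. On the $i$th of these branches, choose a vertex $p_i$ whose distance in $K$ to the ends of the branch and to $\kappa(v_*)$ exceeds $\ell$. Let $I_i$ be the
interval of radius $\ell$ around $p_i$ in $K$. By Lemma \ref{lem:quasi}, $\dist(p_i,K-I_i)>\ell/q$.

For an edge $e=uv$, let $\lambda_e$ be the closed walk made of $e$, the paths from $u$ and $v$ to $K$, and a shortest path of $K$ from $\kappa(u)$ to $\kappa(v)$. If $u,v\in N_r(K)$, its length is at most
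\[
R(r)=(q+1)(2r+1).
\]

\begin{lemma}\label{lem:dual}
Let $Y\subset N_r(K)$, where $2R(r)+1<w$.
\begin{enumerate}
\item[(a)] Let $J$ be a set of indices such that no $\lambda_e$ with $e$ in $T[Y]$ passes through a point $p_i$ with $i\in J$. Then $T-Y$ carries every class orthogonal to all $\gamma_i$ with $i\notin J$.
\item[(b)] All non-contractible closed walks at distance more than $R(r)$ from $Y$ lie in the same component of $T-Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
A 1-cycle of $T[Y]$ is the sum of the contractible walks $\lambda_e$ over its edges and of a 1-cycle of $K$. In (a), the latter avoids the points $p_i$ with $i\in J$, so it is a combination of the $\gamma_i$ with $i\notin J$.
By Poincar\'e--Lefschetz duality, $T-Y$ carries all classes orthogonal to those of $T[Y]$. This gives (a).

Suppose that two walks as in (b) lie in different components, and let $U$ be the set of triangles meeting the first component. It contains the triangles at the first walk, and none of those at the second. The 1-cycle $\delta U$ lies in $T[Y]$.
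As $H_1(K)\to H_1(\SI)$ is injective, $\delta U$ is a sum of walks $\lambda_e$. Each $\lambda_e$ bounds a set of triangles in the filling of its vertex set, and this filling misses both walks. So $U$ or its complement
is a sum of sets of triangles missing both walks, a contradiction.
\end{proof}

\subsection{Scales and dual curves}

We now fix all the constants. Let $a$ be given by Lemma \ref{lem:quasi}, and $s(\cdot)$ by Proposition \ref{prop:parity}. Set $C_0=24$ and $m_0=n_0=0$. For $j=1,\dots,b$, let
\[
s_j=s(C_{j-1}),\qquad m_j=100\,(n_{j-1}+m_{j-1}+s_j),
\]
and let $n_j$ and $C_j$ be given by Proposition \ref{prop:wall} with $m=m_j$. Next, set $r_0=n_b+m_b$, and for $j=1,\dots,b$,
\[
C'_j=24+144\sum_{1\le i<j}\big(R(r_i)+1\big),\qquad r_j=r_{j-1}+2s(C'_j)+10.
\]
Finally, let $r_*=2R(r_b)$ and $\ell=10qR(r_*)$, and let $w$ be large compared to all these numbers.

\begin{lemma}\label{lem:curves}
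For each $i$, there is a closed walk $\zeta_i$ with $\zeta_i\cdot\gamma_k=\delta_{ik}$ for all $k$, made of
\begin{itemize}
\item a walk $\zeta'_i$ avoiding $N_{r_i}(K)$ and $N_{r_*}(K-I_i)$;
\item two shortest paths of length $R(r_i)+1$ from $p_i$ to the ends of $\zeta_i'$, whose union $\beta_i$ is a tree.
\end{itemize}
\end{lemma}
\begin{proof}
Let $V$ be the ball of radius $R(r_i)$ around $p_i$, and let
\[
Y=N_{r_*}(K-I_i)\cup\big(N_{r_i}(K)\setminus V\big).
\]
If an edge $e$ of $T[Y]$ has an end in the first set, then $\lambda_e$ avoids $p_i$ by the choice of $\ell$. If not, it avoids $p_i$ by the choice of $V$. By Lemma \ref{lem:dual} (a), some closed walk of $T-Y$ has odd
intersection with $\gamma_i$. It meets $K$, hence $V$. Cut it at its visits to $V$, and close up each part using a fixed tree of shortest paths from $p_i$. One of the resulting closed walks has odd intersection with $\gamma_i$.
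It leaves $V$, since $V$ is trivial, and we let $\zeta_i'$ be its portion outside $V$. For $k\neq i$, this closed walk is disjoint from $\gamma_k\subset K-I_i$.
\end{proof}

Let $\Omega_i$ be the component of $T-N_{r_0}(K)$ containing $\zeta'_i$. A cycle in $\Omega_i$ bounds a disc in a face of $K$, and all vertices of this disc belong to $\Omega_i$. So $\Omega_i$ is Eulerian unless it contains an odd vertex.

\subsection{Cutting one curve at a time}

\begin{proof}[Proof of the theorem]
Let $\alpha\in H_1(\SI)$ be arbitrary if $T$ has an odd vertex, and let $\alpha=0$ otherwise. We have to find $D$ with $\alpha(D)=\alpha$.

We shall define cycles $\eta_1,\dots,\eta_b$ forming a basis of $H_1(\SI)$, subgraphs $\emptyset=K_0\subset K_1\subset\dots\subset K_b$, and flat sets $F_1\supset\dots\supset F_b$. The edges of $\eta_1,\dots,\eta_{j-1}$ will lie in
$K_{j-1}\cup T[F_j]$. Starting from a configuration $D_0$ that is flat on $F_1$, given by Lemma \ref{lem:flat}, we choose successively
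\begin{equation}\label{equ:step}
D_j\in\D(K_{j-1},F_j;D_{j-1})\quad\text{with}\quad\alpha(D_j)\cdot\eta_j=\alpha\cdot\eta_j.
\end{equation}
Each step preserves the parities chosen before, so $\alpha(D_b)=\alpha$.

To perform step $j$, it is enough to find a connected subgraph $X_j$ such that:
\begin{enumerate}
\item $X_j$ carries all classes orthogonal to $\eta_1,\dots,\eta_{j-1}$;
\item $X_j$ contains an odd vertex if $T$ does;
\item the assumptions of Proposition \ref{prop:parity} on fixed edges and defects hold for $X_j$ and $(K_{j-1},F_j;D_{j-1})$.
\end{enumerate}
Indeed, apply this proposition with $\gamma=\eta_j$. In case (a), we get (\ref{equ:step}). In case (b), $T$ has no odd vertex, so $\alpha=0$. Moreover, $\eta_j$ and the class $\tau$ of Lemma \ref{lem:even} have the same intersection
number with all classes carried by $X_j$. So $\eta_j+\tau$ is a combination of $\eta_1,\dots,\eta_{j-1}$. Then $\alpha(D_{j-1})\cdot\eta_j=0$, and we take $D_j=D_{j-1}$.

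\medskip
{\em First case: some $\Omega_i$ contains an odd vertex $v_0$.\/}
Renumber the branches so that $i=b$. All we shall use about $\zeta_b$ is that it is non-contractible, meets $\Omega_b$, and avoids $N_{r_*}(K-I_b)$. For $0\le j\le b$, set
\[
L_j=K-(I_{j+1}\cup\dots\cup I_b).
\]
For $j\ge1$, let $\eta_j=\gamma_j$ and $K_j=L_j$, and let $S_j$ be given by Proposition \ref{prop:wall} for $K_j$ and $m_j$. For $k>j$, the set $N_{m_k/5}(S_k)$ is at distance more than $m_k/4\ge25(n_j+m_j)$ from $K_j$.
So the Eulerian sets $N_{m_j/5}(S_j)$ are pairwise non-adjacent, and their union is Eulerian. Fix a proper 3-coloring of it, and set $F_j=\bigcup_{k\ge j}N_5(S_k)$.

Let $X$ be the component of $T-N_{r_0}(L_{j-1})$ containing $\zeta_b$. It contains $v_0$. By Lemma \ref{lem:dual} (a), the classes orthogonal to $\gamma_1,\dots,\gamma_{j-1}$ are sums of classes of closed walks avoiding
$N_{r_*}(L_{j-1})$. By Lemma \ref{lem:dual} (b), the non-contractible ones lie in $X$. Obtain $X_j$ by pushing $X$ off the Eulerian set $N_{s_j+5}(F_j)$. This does not remove the odd vertex $v_0$, so (1) and (2) hold.

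The graph $X_j$ is at distance more than $m_j/4$ from $L_{j-1}$, and more than $s_j+5$ from $F_j$. Hence the edges meeting $N_{s_j}(X_j)$ are plain and not fixed. For $j=1$, a critical barrier has at most $24=C_0$ plain defects, by
Proposition \ref{prop:glue} applied to the set of all triangles. For $j>1$, the configuration $D_{j-1}$ is flat on $F_{j-1}=F_j\cup N_5(S_{j-1})$, and $N_{s_j}(X_j)$ avoids $N_{n_{j-1}+m_{j-1}}(K_{j-1})$.
By Proposition \ref{prop:wall} (ii), at most $C_{j-1}$ defects meet $N_{s_j}(X_j)$. This gives (3).

\medskip
{\em Second case: all the $\Omega_i$ are Eulerian.\/}
Two of these components are equal or non-adjacent, so their union is Eulerian. It contains $N_4(F)$, where $F$ is the set of vertices of $\zeta'_1,\dots,\zeta'_b$. Choose a coloring making $F$ a flat set, and take
\[
F_j=F,\qquad\eta_j=\zeta_j,\qquad K_j=\beta_1\cup\dots\cup\beta_j.
\]
The graphs $K_j$ are forests. By Proposition \ref{prop:glue}, applied to the set of all triangles, a critical barrier at step $j$ has at most $C'_j$ plain defects.

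Let $X_j$ be the graph $K-(I_1\cup\dots\cup I_{j-1})$, together with the path from $v_*$ to $\kappa(v_*)$ if $v_*$ exists. It contains $\gamma_j,\dots,\gamma_b$, so (1) and (2) hold. For (3), it remains to check that $X_j$ is at distance more than
$r_j/2\ge s(C'_j)+5$ from $F$ and from $K_{j-1}$.

For the part of $X_j$ in $K$, this follows from Lemma \ref{lem:curves} and the choice of $\ell$. Let $v$ be a vertex on the path from $v_*$, so that $\dist(v,K)=\dist(v,\kappa(v_*))$. Recall that $\kappa(v_*)\in K-I_i$ for all $i$.
If $v$ were within $r_j/2$ of $\beta_i$, then $\kappa(v_*)$ would be within $r_j+2R(r_i)+2<\ell/q$ of $p_i$, which is impossible.

Suppose finally that $v$ is within $r_j/2$ of $\zeta'_i$. If $\dist(v,K)\le r_0+r_j/2$, then $\zeta_i'$ comes within $r_0+r_j<r_*$ of $\kappa(v_*)$, contradicting Lemma \ref{lem:curves}. Otherwise, $v$ is joined to
$\zeta'_i$ and to $v_*$ outside $N_{r_0}(K)$. Then the odd vertex $v_*$ lies in $\Omega_i$, which is excluded. This gives (3), and completes the proof.
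\end{proof}

\begin{cor}\label{cor:graphs}
Every simple graph cellularly embedded in $\SI$ with edge-width at least $2w$ has a weak 2-coloring.
\end{cor}
\begin{proof}
In each face of length $k\ge4$, choose three consecutive distinct vertices and add a chord cutting off a triangle. This divides the edge-width by at most $2$. Triangulate the remaining polygon with $k$ concentric copies of its boundary
and a central vertex. This creates no shortcut between its corners. We obtain a loopless triangulation of edge-width at least $w$. Any weak 2-coloring of it restricts to a weak 2-coloring of the original graph.
\end{proof}

\end{document}
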